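\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MS}{\mathcal{S}_b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Entire functions with one free critical value]{Local connectivity and Sierpi\'nski carpet Julia sets of entire functions with one free critical value}
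\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider transcendental entire functions with finitely many critical values, no asymptotic values and bounded local degrees. One critical value may have an arbitrary orbit in the Julia set, and the others lie in different components of attracting basins. We prove that if such a function has finite order and no indifferent cycle, then its Julia set is locally connected, and we determine exactly when it is a Sierpi\'nski carpet. If the free orbit is unbounded, then neither hypothesis is needed. As a consequence, carpet parameters are residual in the bifurcation loci of natural families with two critical values and a persistent attracting fixed point. The main new tool is a uniform bound for the size of all pullbacks of small disks, which comes from the argument principle.
\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 37F20, 37F46}
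\keywords{Julia set; Sierpi\'nski carpet; local connectivity; transcendental entire function; unbounded critical orbit}
\maketitle

\section{Introduction}

\subsection{Backgrounds}

By a theorem of Whyburn \cite{Why58}, a nowhere dense, locally connected continuum in $\EC$ whose complementary components are Jordan domains with pairwise disjoint closures is homeomorphic to the \emph{Sierpi\'nski carpet}. For a transcendental entire function $f$, we call the Julia set $J(f)$ a carpet if $J(f)\cup\{\infty\}$ is such a continuum. Morosawa \cite{Mor99} gave the first examples. Recently, Su and Yang \cite{SY26} proved that carpet parameters are dense in the bifurcation loci of certain families with one active critical value. Their proof selects special parameters inside small copies of the Mandelbrot set, and it leaves open what happens at all the others.

The difficulty is local connectivity. Criteria are known for hyperbolic functions (Bergweiler, Fagella and Rempe \cite{BFR15}), for some semihyperbolic, geometrically finite and postcritically separated functions \cite{BM02, ARS22, Par22}, and for some functions with Siegel disks of bounded type \cite{YZZ25}. The closest result to ours is due to Qiu and Wang \cite{QW25}, who built puzzles for cosine maps $ae^z+be^{-z}$. For such a map without Siegel disks, with one critical value in the Fatou set and one in the Julia set, they obtained local connectivity in two cases: the latter value escapes, or its orbit is bounded and stays away from certain preperiodic Fatou components.

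None of these results applies to a generic parameter of a bifurcation locus, where the active critical orbit is recurrent and unbounded. In this paper, we remove all restrictions on the recurrence and the size of one critical orbit.

\subsection{Main results}

Let $\MS$ be the class of transcendental entire functions with finitely many critical values, no finite asymptotic values, and uniformly bounded local degrees. Each $f\in\MS$ has at least two critical values, and its Fatou set $F(f)$ contains no Baker or wandering domains \cite{EL92}.

\begin{thm}\label{thm:main}
Let $f\in\MS$ have finite order and $F(f)\neq\emptyset$. Suppose that
\begin{enumerate}
\item no Fatou component contains two critical values, and $J(f)$ contains at most one critical value; and
\item $f$ has no parabolic cycles or Siegel disks, and it has no Cremer cycles unless all critical points in $J(f)$ are simple.
\end{enumerate}
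Then all Fatou components are bounded Jordan domains and $J(f)$ is locally connected. Moreover, $J(f)$ is a Sierpi\'nski carpet if and only if no critical value lies on the boundary of a Fatou component and the periodic Fatou components have pairwise disjoint closures.
\end{thm}

The free critical orbit may be dense in $J(f)$, it may lie on the boundary of an immediate basin, and $f$ may be infinitely renormalizable. When this orbit is unbounded, we need no assumption on the order or on indifferent cycles.

\begin{thm}\label{thm:unbounded}
Let $f\in\MS$. Suppose that one critical value has an unbounded orbit and that the others lie in pairwise different components of attracting basins. Then $f$ has no indifferent cycles, all Fatou components are bounded Jordan domains, and $J(f)$ is locally connected. Moreover, $J(f)$ is a Sierpi\'nski carpet if and only if the periodic Fatou components have pairwise disjoint closures.
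\end{thm}

For hyperbolic functions, the following dichotomy was proved in \cite{BFR15}. It applies in particular to the cosine family.

\begin{cor}\label{cor:two}
Let $f\in\MS$ have finite order and exactly two critical values, and suppose that $f$ satisfies condition \textup{(b)} of Theorem \ref{thm:main}. Then $J(f)$ is locally connected if and only if the critical values do not lie in the same Fatou component.
\end{cor}

We refer to \cite{ABF} for natural families and their bifurcation loci $\Bif(f_\lambda)$.

\begin{cor}\label{cor:family}
Let $(f_\lambda)$ be a natural family in $\MS$ with two marked critical values $u_\lambda$ and $v_\lambda$, where $u_\lambda$ always lies in the immediate basin of an attracting fixed point.
\begin{enumerate}
\item The carpet parameters contain a dense $G_\delta$ subset of $\Bif(f_\lambda)$.
\item Let $\lambda\in\Bif(f_\lambda)$, and suppose that $f_\lambda$ has finite order and satisfies condition \textup{(b)} of Theorem \ref{thm:main}. Then $J(f_\lambda)$ is a carpet if and only if $v_\lambda$ is not on the boundary of a Fatou component.
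\end{enumerate}
\end{cor}

\begin{cor}\label{cor:sine}
Let $f_\lambda(z)=\lambda\sin^d z$ with $d\geq 2$. Suppose that $\lambda\in J(f_\lambda)$ and that $f_\lambda$ has no Siegel disk. Then $J(f_\lambda)$ is locally connected, and it is a carpet if and only if $\lambda$ is not on the boundary of a Fatou component.
\end{cor}

The new idea concerns unbounded orbits. If a domain spirals many times around an attracting periodic point, then the argument principle forces its image under the return map to spiral about twice as many times. Hence pullbacks of small disks cannot spiral, and we deduce that they have uniformly bounded cylindrical size. Together with the expansion near infinity, this gives a substitute for a puzzle that uses no dynamic rays. For bounded orbits, we use puzzles of the type introduced by Roesch and Yin \cite{RY22} for polynomials and adapted to cosine maps in \cite{QW25}.

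\begin{rmk}
We do not treat parabolic basins, which are allowed in \cite{QW25} and \cite{SY26}, or Siegel disks. We also leave open the case of several critical values in $J(f)$, since a spiral around two of them need not enclose any part of a basin.
\end{rmk}

The paper is organized as follows. In \S\ref{sec:shrink}, we reduce local connectivity to the absence of continua with small iterates. In \S\ref{sec:bound}, we prove the uniform bound for pullbacks. Theorem \ref{thm:unbounded} is proved in \S\ref{sec:unbounded}, Theorem \ref{thm:main} in \S\ref{sec:bounded}, and the corollaries in \S\ref{sec:app}.

\section{Shrinking of pullbacks and local connectivity}\label{sec:shrink}

In this section, we fix the notation and give a criterion for local connectivity. Throughout \S\S\ref{sec:shrink}--\ref{sec:bounded}, $f\in\MS$ has local degrees at most $d_0$, and $\MA\neq\emptyset$ is the union of its attracting basins. All critical values lie in $\MA$, with at most one exception $v\in J(f)$. We write $z_n=f^n(z)$, and $P$ is the closure of the orbit of $v$ (empty if there is no exception).

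\subsection{Pullbacks}

Let $\D_R=\{|z|<R\}$. After an affine conjugation, $0$ is an attracting periodic point and $\overline{\D}_1\subset\MA$. A \emph{trap} is a compact set $K\subset\MA$ whose interior contains $f(K)$, $\overline{\D}_1$, the attracting cycles and the critical values in $\MA$. Every compact subset of $\MA$ lies in the interior of a trap.

Diameters are taken in the metric $|dz|/\max\{1,|z|\}$, and we put
\[
D(x,\delta)=\{z:|z-x|<\delta\max\{1,|x|\}\}.
\]
A \emph{pullback of order $n$} of a domain $D$ is a component of $f^{-n}(D)$. If $D$ is simply connected and contains at most one critical value, then each component of $f^{-1}(D)$ is simply connected and is mapped properly onto $D$, with degree at most $d_0$ and at most one critical point. Hence, if $D$ is simply connected and avoids the orbits of the critical values in $\MA$, then each pullback $D'$ of order $n$ satisfies
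\begin{equation}\label{eq:deg}
\deg(f^n:D'\to D)\leq d_0^{\,c},\qquad c=\#\{1\leq j\leq n: v\in f^j(D')\}.
\end{equation}

Let $\D_{R_0}$ contain the trap $K$ and all critical values. By \cite[Lemma 1]{EL92}, each branch $\Phi$ of $\log\circ f^{-1}\circ\exp$ on $\{\re\zeta>\log R_0\}$ satisfies
\begin{equation}\label{eq:EL}
|\Phi'(\zeta)|\leq\frac{4\pi}{\re\zeta-\log R_0},
\end{equation}
and $\exp\circ\,\Phi$ is univalent.

\begin{lem}\label{lem:onestep}
For every $\eps>0$ there is $\delta>0$ such that each connected set $E$ with $\diam f(E)<\delta$ has $\diam E<\eps$.
\end{lem}

\begin{proof}
Fix $r$ so small that no disk $D(x,r)$ contains two critical values or contains $f(\overline{\D}_1)$. A component $D'$ of the preimage of such a disk is simply connected and omits a point of $\overline{\D}_1$. By Koebe's theorem, its hyperbolic metric is at least a fixed multiple of our metric. Since the degree on $D'$ is at most $d_0$, the components of $f^{-1}(D(x,\delta))$ have uniformly small hyperbolic diameter in $D'$ when $\delta$ is small.
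\end{proof}

Put $X_K=\overline{\MA}\setminus\Int K$, so that $J(f)\subset X_K$. From now on, the radii $\delta$ are so small that the disks $D(x,\delta)$ with $x\in X_K$ avoid a fixed neighborhood of the attracting cycles and of the orbits of the critical values in $\MA$.

\begin{lem}\label{lem:bounded-degree}
Let $(y_i)$ be a bounded sequence, $n_i\to\infty$ and $x_i=f^{n_i}(y_i)\in X_K$. If the pullbacks of $D(x_i,\delta)$ containing $y_i$ have bounded degree, then the diameters of the pullbacks of $D(x_i,\delta/2)$ containing $y_i$ tend to zero.
\end{lem}

\begin{proof}
The smaller pullback has bounded hyperbolic diameter in the larger one. If the conclusion fails, then by Koebe's theorem infinitely many of the larger pullbacks contain a fixed disk centered in $\overline{\MA}$. This disk contains a point whose orbit converges to an attracting cycle, contrary to the choice of $\delta$.
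\end{proof}

\begin{defi}
A point $z\in J(f)$ is \emph{$\delta$-conical} if the pullback of $D(z_n,\delta)$ containing $z$ has bounded degree along an infinite sequence of orders $n$.

An \emph{$\eps$-stable continuum} is a non-degenerate continuum $L\subset\C\setminus\MA$ which meets $J(f)$ and satisfies $\diam f^n(L)\leq\eps$ for all $n\geq 0$.

We say that $f$ is \emph{shrinking over $X$} if, for some $\delta>0$, the diameters of the pullbacks of order $n$ of the disks $D(x,\delta)$, $x\in X$, tend to zero uniformly as $n\to\infty$.
\end{defi}

By Lemma \ref{lem:bounded-degree}, if $\eps\leq\delta/10$, then an $\eps$-stable continuum contains no $\delta$-conical point.

\begin{lem}\label{lem:shrinking}
\textup{(a)} If there is no $\eps$-stable continuum for some $\eps>0$, then $f$ is shrinking over $X_K$.

\textup{(b)} If $P$ is compact, then $f$ is shrinking over every closed set $X\subset X_K\setminus P$.
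\end{lem}

\begin{proof}
We may assume that $\eps$ is small. Let $E_i$ be pullbacks of orders $n_i\to\infty$ of disks centered in $X_K$, such that
\begin{equation}\label{eq:chain}
\diam E_i\geq\eta>0\quad\text{and}\quad\diam f^j(E_i)\leq\eps\ \text{ for }1\leq j\leq n_i.
\end{equation}
By \eqref{eq:EL}, pulling back a small connected set close to $\infty$ at least halves its diameter. Take $s\geq 1$ with $2^{-s}\eps<\eta$. Then the sets $f^j(E_i)$, $1\leq j\leq s$, cannot all tend to $\infty$. So for some such $j$ and along a subsequence, $f^j(E_i)$ stays in a bounded set. Its diameter is bounded below by Lemma \ref{lem:onestep}.

(a) A Hausdorff limit of these sets meets $\overline{\MA}$. It is disjoint from $\MA$, because the disks $f^{n_i}(E_i)$ stay away from the attracting cycles. So it is an $\eps$-stable continuum, and \eqref{eq:chain} is impossible.

Suppose that for each $\delta$ some $D(x,\delta)$, $x\in X_K$, has a pullback of diameter greater than $\eps$, and take one of least order. These orders tend to $\infty$ as $\delta\to 0$ by Lemma \ref{lem:onestep}, and we obtain \eqref{eq:chain}. Hence for some $\delta$ all pullbacks have diameter at most $\eps$. As \eqref{eq:chain} is impossible, their diameters tend to zero.

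(b) For small $\delta_1$, all pullbacks of $D(x,\delta_1)$, $x\in X$, are univalent and omit $0$. By Koebe's theorem, those of $D(x,\delta)$ have diameter at most $\eps$ for some $\delta<\delta_1/2$. If they do not shrink, we obtain \eqref{eq:chain}, and the sets $f^j(E_i)$ contradict Lemma \ref{lem:bounded-degree}.
\end{proof}

\subsection{A criterion for carpets}\label{sec:criterion}

Assume that no Fatou component contains two critical values. Then $f$ has degree $d_U\leq d_0$ on each component $U$ of $\MA$. In the periodic components, choose closed smooth Jordan disks $\Delta_U\supset K\cap U$ such that $f(\Delta_U)\subset\Delta_{f(U)}$ and the first return map sends $\Delta_U$ into its interior. The sets $\Delta_U^n=U\cap f^{-n}(\Delta_{f^n(U)})$ are closed disks exhausting $U$. Pulling back a foliation of a fundamental annulus, we foliate $U\setminus\Int\Delta_U$ by piecewise smooth \emph{internal rays} $R_U(\theta)$, $\theta\in\R/\Z$, with $f(R_U(\theta))\subset\Delta_{f(U)}\cup R_{f(U)}(d_U\theta)$.

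\begin{prop}\label{prop:criterion}
Suppose that $F(f)=\MA$, that no Fatou component contains two critical values, and that $f$ is shrinking over $f^{-m}(\overline U)\setminus\Int K$ for all $m\geq 0$ and all periodic components $U$. Then the conclusions of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
\textit{Step 1. Periodic components.} Let $\delta$ be given by the shrinking property. Let $\ell(n)$ be the least number such that every segment $R_U(\theta)\cap\Delta_U^n$ can be cut into $\ell(n)$ arcs of diameter less than $\delta/2$. Choose $N$ such that the pullbacks of order $N$ have diameter less than $\delta/4$. After lifting by $f^N$ we can merge consecutive arcs in pairs, so
\[
\ell(n+N)\leq\ell(N)+\lceil\ell(n)/2\rceil .
\]
Thus $\ell(n)$ is bounded. Lifting by $f^n$, we see that $\diam(R_U(\theta)\setminus\Delta_U^n)\to 0$ uniformly in $\theta$. So the curves $\partial\Delta_U^n$ converge uniformly. Hence $U$ is bounded and $\partial U$ is locally connected. By the maximum principle, $U$ is a Jordan domain.

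\textit{Step 2. All components.} The \emph{generation} of a Fatou component $W$ is the least $n$ such that $f^n(W)$ is periodic. A Jordan domain is a finite union of arbitrarily small domains. By Lemma \ref{lem:onestep}, so is $W$, and the number of domains needed is bounded in terms of their size and the generation. Hence $W$ is bounded with locally connected boundary \cite[Chapter VI, \S4]{Why42}, and again it is a Jordan domain.

Let $m$ exceed the generations of the components meeting $K$. A component of generation $n>m$ is a univalent pullback of one of generation $m$. So it is covered by boundedly many pullbacks of order $n-m$ of small disks, and its diameter tends to zero as $n\to\infty$. The components of a fixed generation $n$ have bounded diameters, and each contains an $f^n$-preimage of an attracting periodic point. These preimages form a discrete set, so the spherical diameters of these components also tend to zero. By \cite[Chapter VI, Theorem 4.4]{Why42}, the continuum $J(f)\cup\{\infty\}$ is locally connected.

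\textit{Step 3. Carpets.} Suppose that no critical value lies on the boundary of a Fatou component. If different components $W$ and $W'$ have a common boundary point $z$, then $f$ is injective near $z$. As $f(W)$ is a Jordan domain, this gives $f(W)\neq f(W')$. Iterating, we find two different periodic components whose closures meet.

Conversely, suppose that $c$ is a critical point and $f(c)\in\partial W$. Then at least two local components of $f^{-1}(W)$ meet at $c$. They belong to different Fatou components, because these are Jordan domains. This proves the stated criterion.
\end{proof}

\section{A uniform bound for pullbacks}\label{sec:bound}

In this section, we bound the size of all pullbacks of small domains, with no information on their degrees. The \emph{width} of a simply connected domain $D\not\ni 0$ is the Euclidean diameter of $\log D$, for a continuous branch of the logarithm.

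\begin{thm}\label{thm:bound}
There are a trap $K$ and constants $\delta_0,M>0$ with the following property. If $D$ is a simply connected domain with $D\cap K=\emptyset$ and $\diam D<\delta_0$, then every pullback of $D$ has width less than $M$.
\end{thm}

\subsection{Spirals around an attracting cycle}

Let $U$ be a component of $\MA$ of period $k$ and put $g=f^k$. Choose $b\in U$ which is not a critical value of $g$. Since $g|_U$ has degree at least two, there is a closed smooth Jordan disk $Q\subset U$ whose interior contains $b$ and at least two zeros of $g-b$, and whose boundary contains no zero.

Take an analytic Jordan domain $\Omega$ which contains the finitely many singular values of $g$, with $b\notin\overline{\Omega}$. Each component of $g^{-1}(\partial\Omega)$ is a curve tending to $\infty$, and a continuous branch of $\arg(g-b)$ is bounded along it. Joining a tail of such a curve to $\partial Q$, we obtain a simple curve $\tau\subset\C\setminus\Int Q$ from $\partial Q$ to $\infty$ such that
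\begin{equation}\label{eq:tau}
g\neq b\text{ on }\tau,\text{ and both }g\text{ and }\arg(g-b)\text{ are bounded on }\tau.
\end{equation}
Let $\tau_j$, $j\in\Z$, be the lifts of $\tau$ to the universal cover of $\C\setminus\Int Q$, numbered counterclockwise.

\begin{lem}\label{lem:spiral}
There is an integer $M_0$ with the following property. Let $D_0,\dots,D_n$, $n\geq 1$, be simply connected domains disjoint from $Q$ with $g(D_j)\subset D_{j+1}$. Suppose that $\arg(z-b)$ varies by less than $2\pi$ on $D_n$. Then no lift of $D_0$ meets two curves $\tau_i,\tau_{i'}$ with $|i-i'|>M_0$.
\end{lem}

\begin{proof}
Suppose that $j<n$ and that a lift of $D_j$ contains a simple arc $\gamma$ joining $\tau_0$ to $\tau_\ell$, where $\ell\geq 1$. Let $y$ and $y'$ be the first points of $\tau_0$ and $\tau_\ell$, counted from $\partial Q$, that lie on $\gamma$. Go $\ell$ times counterclockwise along $\partial Q$, then along $\tau_\ell$ to $y'$, along $\gamma$ to $y$, and back along $\tau_0$. In the cover this is a Jordan curve with its interior on the right. By the argument principle, the total change of $\arg(g-b)$ along it is at most $0$.

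The part on $\partial Q$ contributes at least $4\pi\ell$. The parts on $\tau_0$ and $\tau_\ell$ contribute a bounded amount, by \eqref{eq:tau}. Hence $\arg(g-b)$ increases by at least $4\pi\ell-C_1$ along $\gamma$ from $y$ to $y'$.

The image of this subarc is a path in $D_{j+1}$ with endpoints in the bounded set $g(\tau)$. Over a compact set, $\frac1{2\pi}\arg(z-b)$ differs by a bounded amount from the index $i$ of the strip between $\tau_i$ and $\tau_{i+1}$ that contains $z$. So a lift of $D_{j+1}$ meets two of the curves whose indices differ by at least $2\ell-C_2$. The constants $C_1,C_2$ depend only on $g$, $b$, $Q$ and $\tau$.

If $\ell>M_0\geq C_1+C_2+1$, we can repeat the argument until we reach $D_n$. This gives a path in $D_n$ on which $\arg(z-b)$ changes by more than $2\pi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Choose $U$, $b$, $Q$ and $\tau$ for each attracting cycle, and let $M_0$ work for all of them.

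\textit{Step 1. Choices.} Let $u$ be either $f(0)$ or a critical value in $\MA$. For a suitable large $N_u$, the point $f^{N_u}(u)$ lies in one of the chosen components $U$, and $f^{N_u}-b$ has at least $M_0+3$ zeros, with multiplicity, in the Fatou component of $u$. Let $C_u\subset\MA$ be a continuum containing $u$ and this many zeros. Let $K$ be a trap whose interior contains all the sets $Q$ and $C_u$.

Cover $\overline{\D}_{eR_0}\setminus\Int K$ by finitely many round disks $B$, so small that:
\begin{itemize}
\item $\overline B$ is disjoint from $f(\overline{\D}_1)$ and from all $C_u$;
\item the components of $f^{-1}(B)$ have width less than $1$;
\item if $f^{N_u}(\overline B)\not\subset K$, then $f^{N_u}(\overline B)$ lies in a disk which avoids the corresponding $Q$ and whose lifts each meet at most one curve $\tau_j$.
\end{itemize}
Let $N_*$ be the sum of $\max N_u$ and the largest attracting period. By Lemma \ref{lem:onestep}, we can choose $\delta_0$ such that, for $D$ as in the theorem, the pullbacks of order at most $N_*$ have width less than $1$, and each $\arg(z-b)$ varies on them by less than $2\pi$. All pullbacks of $D$ avoid $K$ and are simply connected.

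\textit{Step 2. Pullbacks do not nearly close up.} Let $E$ be a bounded pullback of $D$ of order at least $N_*$, and let $B$ meet $E$. We claim that $E\cup B$ separates none of the points $u$ from $\infty$.

Otherwise, some simple closed polygon in $E\cup B$ surrounds $u$. One of its arcs $\gamma\subset E\setminus B$, closed up by a chord $\chi$ of $B$, is then a Jordan curve around $u$. This curve surrounds all of $C_u$. So $f^{N_u}(\gamma\cup\chi)$ winds at least $M_0+3$ times around $b$, and it avoids $Q$. Its lift meets at least $M_0+3$ of the curves $\tau_j$, and the part coming from $\chi$ meets at most one. Hence a lift of $f^{N_u}(E)$ meets two curves whose indices differ by more than $M_0$. This contradicts Lemma \ref{lem:spiral}.

Let $Z$ be the union of $E\cup B$ and its bounded complementary components. It is simply connected. By the claim, it omits $f(0)$ and contains no critical value except possibly $v$. So every component of $f^{-1}(Z)$ is simply connected, omits $0$, and contains at most $d_0$ components of $f^{-1}(B)$.

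\textit{Step 3. Induction on the order.} Suppose that $E$ has width less than $M$, where $M\geq 2$, and let $E'$ be a component of $f^{-1}(E)$. By Step 2, the part of $\log E'$ on which $|f\circ\exp|\leq eR_0$ is covered by $N_0$ sets of Euclidean diameter less than $1$, where $N_0$ is $d_0$ times the number of disks $B$.

By \eqref{eq:EL}, two points of $\{\re\zeta\geq\log R_0+1\}$ at distance less than $M$ have $\Phi$-images at distance at most $C\log M$, where $C$ is absolute. If $E$ avoids $\overline{\D}_{eR_0}$, then $E'$ has width at most $C\log M$. Otherwise, join each point of $E$ outside this disk to its boundary circle by a path in $E\setminus\D_{eR_0}$, and lift the path. This shows that $\log E'$ lies within distance $C\log M$ of the $N_0$ sets above. Since $\log E'$ is connected, in both cases $E'$ has width at most
\[
N_0(1+2C\log M).
\]
For large $M$ this is less than $M$, and the theorem follows by induction. \qed

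\section{Unbounded critical orbits}\label{sec:unbounded}

In this section, we assume that the orbit of $v$ is unbounded. We construct a nice domain by the method of Rivera-Letelier \cite{RL07}, and then use first entry arguments as in Yoccoz's theorem \cite{Mil00}.

\subsection{A nice domain}

Let $K$, $\delta_0$ and $M$ be as in Theorem \ref{thm:bound}. Choose $m$ with $|v_{m+1}|$ large. Let $e^{\zeta_0}=v_{m+1}$, and let $\Phi$ be a branch in \eqref{eq:EL} with $e^{\Phi(\zeta_0)}=v_m$. Put
\[
B_j=\exp\Phi(\{|\zeta-\zeta_0|<jM\}),\qquad j=1,2,3,
\]
and $B_0=\{v_m\}$. By \eqref{eq:EL}, Theorem \ref{thm:bound} applies to $B_3$ if $|v_{m+1}|$ is large enough.

Let $E$ be a pullback of positive order of any domain to which that theorem applies. Since $f(E)$ has width less than $M$,
\begin{equation}\label{eq:star}
E\cap B_j\neq\emptyset\ \Longrightarrow\ E\subset B_{j+1}\qquad(j=0,1,2).
\end{equation}
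In particular,
\begin{equation}\label{eq:core}
\text{if }v\in E\text{ and }E\text{ has order greater than }m,\text{ then }f^m(E)\subset B_1.
\end{equation}

\begin{lem}
The component $V$ of $\bigcup_{j\geq 0}f^{-j}(B_2)$ containing $B_2$ lies in $B_3$.
\end{lem}

\begin{proof}
Let $X_n=\bigcup_{j=0}^nf^{-j}(B_2)$, and let $V_n$ be its component containing $B_2$. Assume that $V_n\subset B_3$. Let $Z$ be a component of $f^{-1}(X_n)$, and let $j\geq 1$ be least such that $f^j(Z)$ meets $B_2$. Then $f^j(Z)\subset X_{n+1-j}$, so $f^j(Z)\subset V_n\subset B_3$. If $Z$ meets $B_2$, then $Z\subset B_3$ by \eqref{eq:star}. As $V_{n+1}$ is the union of $B_2$ and such components $Z$, we get $V_{n+1}\subset B_3$.
\end{proof}

In this section, a \emph{piece of depth $j$} is a pullback of $V$ of order $j$. Each piece lies in a pullback of $B_3$, so its diameter is less than $M$. By the definition of $V$, a piece that meets $V$ is contained in $V$. Hence, if two pieces meet, the deeper one lies in the other.

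\subsection{Proof of Theorem \ref{thm:unbounded}}

\begin{prop}\label{prop:conical}
There is $\delta>0$ such that every point of $J(f)$ is $\delta$-conical.
\end{prop}

\begin{proof}
Choose $\delta$ such that Theorem \ref{thm:bound} applies to $D(x,\delta)$ for $x\in J(f)$, and $D(x,\delta)\subset B_2$ for $x\in B_1$. Let $z\in J(f)$. If the orbit of $z$ visits $B_1$ only finitely often, then \eqref{eq:core} and \eqref{eq:deg} bound the degrees of the pullbacks of all $D(z_n,\delta)$ to $z$. So we assume that it visits $B_1$ infinitely often.

If $z_n\in V$, let $Z_i$ be the piece of depth $n-i$ containing $z_i$, and put
\[
c(z,n)=\#\{1\leq i\leq n:v\in Z_i\}.
\]
By \eqref{eq:deg}, it suffices to bound $c(z,n)$ for infinitely many $n$ with $z_n\in B_1$. If $z_t\in V$ and $n\geq t$ is least with $z_n\in B_1$, then
\[
c(z,n)\leq c(z,t)+m+1.
\]
Indeed, for $i\leq t$ the pieces for time $n$ lie in those for time $t$, and for $t<i<n-m$ we have $v\notin Z_i$ by \eqref{eq:core}. So it suffices to rule out that $c(z,t)\to\infty$ along the times $t$ with $z_t\in V$.

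Suppose that this happens. Then $v$ lies in pieces of arbitrarily large depth, and the orbit of $z$ enters each of them. Choose $t$ with $|v_t|$ large. Let $Z$ be the piece of least depth $j$ that contains $v_t$, and let $s$ be least with $v_s\in Z$. Since $\diam Z<M$, the time $s$ is large. Put $n=s+j$ and consider the pieces $Z_i$ for $(v,n)$, so that $Z_s=Z$.

If $v\in Z_i$ with $1\leq i\leq s$, then $v_{s-i}\in Z$, contrary to the choice of $s$. The pieces $Z_s,\dots,Z_n$ are pairwise disjoint, since otherwise $Z$ would be mapped into $V$ in fewer than $j$ steps. Hence $c(v,n)\leq 1$.

Let $Z_*$ be the piece of depth $n$ containing $v$, and let $t'$ be least with $z_{t'}\in Z_*$. Every deeper piece containing $v$ lies in $Z_*$, so $c(z,t'+n)\leq 1+c(v,n)\leq 2$. As $n$ is arbitrarily large, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Orbits in $F(f)$ are bounded, so the unbounded critical value $v$ lies in $J(f)$. By Proposition \ref{prop:conical} and Lemma \ref{lem:shrinking}(a), $f$ is shrinking over $X_K$. In particular, all cycles in $J(f)$ are repelling. There is no Siegel disk either, since the pullbacks along it of a disk centered on its boundary would not shrink. So $F(f)=\MA$ and Proposition \ref{prop:criterion} applies. Boundary points of Fatou components then have bounded orbits, so $v$ is not one of them.
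\end{proof}

\section{Bounded critical orbits}\label{sec:bounded}

In this section, $f$ satisfies the hypotheses of Theorem \ref{thm:main}, so that $F(f)=\MA$. Until the final proof, we assume that $P$ is compact and non-empty.

\subsection{The puzzle}

Every periodic internal ray lands at a repelling periodic point. Indeed, its fundamental segments have bounded hyperbolic length in $U$, so their spherical diameters tend to zero. Hence the ray converges to a periodic point or to $\infty$. In the latter case all rays of its cycle tend to $\infty$, and \eqref{eq:EL} shows that the lengths of the segments decrease geometrically, which is absurd. The landing point is repelling by the snail lemma. By the maximum principle, different periodic or preperiodic rays of $U$ land at different points.

We use the following theorem of Benini and Rempe \cite[Theorem 1.4]{BR20}. If an entire function has finite order and bounded postsingular set, then every repelling periodic point is the landing point of a periodic \emph{hair}, that is, a periodic simple curve of escaping points which tends to $\infty$. Different hairs are disjoint.

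For each attracting cycle, choose a cycle of internal rays whose landing points avoid the orbit of $v$, and a cycle of hairs landing at the same points. Let $\Gamma$ be the union of these curves, their \emph{landing points} and the disks $\Delta_U$. Then $f(\Gamma)\subset\Gamma$ and $\Gamma\cup\{\infty\}$ is a continuum.

The \emph{pieces of depth $n$} are now the components of $\C\setminus f^{-n}(\Gamma)$. They are simply connected, and only finitely many of a given depth meet a compact set. We write $Y_n(z)$ for the piece containing $z$, and call $(Y_n(z))_{n\geq 0}$ the \emph{nest} of $z$. The orbit of $v$ avoids $\Gamma$.

\begin{lem}\label{lem:choice}
The rays can be chosen so that there are no $j\geq 0$ and landing point $p$ with $p\in\partial Y_n(v_j)$ for all $n$.
\end{lem}

\begin{proof}
Let $U$ have period $k$, and let $d$ be the degree of $f^k|_U$. Continue each internal ray of $U$ in $f^{-n}(\Gamma)$ by one hair. These curves cut $\C\setminus\Delta^n_U$ into sectors, one for each interval between consecutive angles. Each piece of depth $n$ lies in one sector. The intervals of the sectors containing $v_j$ shrink to an angle $\theta_U(v_j)$. This angle does not depend on the chosen rays, because the curves for different choices do not cross.

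If the landing point of a chosen ray $R_U(\theta)$ lies on all $\partial Y_n(v_j)$, then $\theta_U(v_{j+ik})=d^i\theta$ for all $i\geq 0$. For each $U$ and each residue of $j$ modulo $k$, at most one periodic cycle of angles has this property. We avoid these finitely many cycles.
\end{proof}

We fix such a choice. If the orbit of $z$ avoids $\Gamma$, put
\[
c_n(z)=\#\{1\leq i\leq n:v\in Y_{n-i}(z_i)\}.
\]

\begin{lem}\label{lem:reluctant}
There is $\delta>0$ with the following property. If $z\in J(f)$ is not $\delta$-conical, then its orbit is bounded and avoids $\Gamma$, and both $c_n(z)$ and $c_n(v)$ tend to $\infty$.
\end{lem}

\begin{proof}
Let $O$ be a small neighborhood of the landing points, such that $f(\overline O)$ lies in linearizing neighborhoods of their cycles. Since $P\cap\Gamma$ consists of landing points, there is a small $r>0$ such that points outside $O$ within Euclidean distance $r$ of $P$ have distance greater than $r$ from $\Gamma$. We take $\delta$ small compared with $r$.

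If $z_n$ has distance at least $r$ from $P$ infinitely often, then $z$ is $\delta$-conical. The same holds if $z$ is mapped to a landing point. So the orbit of $z$ is eventually within $r$ of $P$, and it avoids $\Gamma$.

For large $n$, let $n'\geq n$ be least with $z_{n'}\notin O$. The disk $D(z_{n'},\delta)$ avoids $\Gamma$. It pulls back univalently to $z_n$, and this pullback lies in $Y_0(z_n)$. By \eqref{eq:deg}, its pullback to $z$ has degree at most $d_0^{\,c_n(z)}$. Hence $c_n(z)\to\infty$.

In particular, the orbit of $z$ enters every $Y_n(v)$. If $t$ is the first entry time, then $c_{t+n}(z)\leq c_n(v)+1$. So $c_n(v)\to\infty$.
\end{proof}

\subsection{The persistently recurrent case}

In this subsection, we assume that $c_n(v)\to\infty$, and we let $\eps\leq\delta/10$.

\begin{lem}\label{lem:persistent}
\textup{(a)} For every $N$, the orbit of $v$ visits $Y_N(v)$ with bounded gaps.

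\textup{(b)} There is $N_1$ such that $\overline{Y_{n+N_1}(v_j)}\subset Y_n(v_j)$ for all $n,j\geq 0$.
\end{lem}

\begin{proof}
(a) Suppose that $v_j,\dots,v_{j+s}\notin Y_N(v)$, where $j$ is least for the given $s$. Put $n=j+s+N$ and suppose that $v\in Y_{n-i}(v_i)$. If $1\leq i\leq j$, then $v_{j-i}\in Y_{s+N}(v_j)$, so an equally long gap starts at $j-i$. If $j<i\leq j+s$, then $v_i\in Y_N(v)$. Both are impossible. Hence $c_n(v)\leq N$, which bounds $s$.

(b) At the landing points, $\Gamma$ has finitely many germs of complementary sectors, and $f$ permutes them. They determine finitely many periodic nested sequences of pieces, and every piece with a landing point on its boundary belongs to one of them. By Lemma \ref{lem:choice}, none of these sequences is the nest of $v$. If the orbit of $v$ entered arbitrarily deep pieces of one of them, it would avoid some fixed $Y_N(v)$ for arbitrarily long times, contrary to (a). So for some $N_1$, which we take larger than the attracting periods, no $\partial Y_{N_1}(v_j)$ contains a landing point.

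The disks $\Delta_U$ lie in the interior of $f^{-N_1}(\Gamma)$. Also, a piece whose boundary meets a ray or a hair of $\Gamma$ has the corresponding landing point on its boundary. Hence $\overline{Y_{N_1}(v_j)}\cap\Gamma=\emptyset$ for all $j$. Pulling back gives (b).
\end{proof}

Fix $N$ so large that the pieces of depth $N$ avoid $K$. If the nest of $v$ is periodic, we also require that the nests in its cycle have different pieces of depth $N$. For each $v_j\in Y_N(v)$, let $t\geq N_1$ be least with $v_{j+t}\in Y_N(v)$, and consider the proper map $f^t:Y_{N+t}(v_j)\to Y_N(v)$. By Lemma \ref{lem:persistent}, this gives finitely many disjoint pieces $Y^1,\dots,Y^s$ with closures in $Y_N(v)$, and a map
\[
G:Y^1\cup\dots\cup Y^s\to Y_N(v).
\]
Let $\Lambda\ni v$ be the set of points whose $G$-orbit is defined forever and is bounded.

\begin{lem}\label{lem:box}
\textup{(a)} Every $\eps$-stable continuum has an iterate in $\Lambda$.

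\textup{(b)} There are Jordan domains $V^i\Subset V$, $1\leq i\leq s$, with disjoint closures, such that each $G:V^i\to V$ is proper and $\Lambda$ is the set of points that never leave $\bigcup V^i$.
\end{lem}

\begin{proof}
(a) Let $L$ be $\eps$-stable. Then $L\subset J(f)$, and Lemma \ref{lem:reluctant} applies to each $z\in L$. In particular, $L$ lies in a single piece of each depth. If $Y_{N'}(z_n)$ misses the orbit of $v$, then $c_{n+N'}(z)\leq N'$. So for each $N'$, the piece $Y_{N'}(z_n)$ meets that orbit for all large $n$. Taking $N'$ large, we see that the orbit of $L$ visits $Y_N(v)$ infinitely often, and lies in some $Y^i$ at each late visit.

(b) We may assume that $P\subset\D_{R_0}$. Let $f:Y'\to Y$ be one of the finitely many steps of which $G$ is composed. Since $\partial Y$ is locally a finite union of arcs, $Y\cap\overline{\D}_{eR_0}$ is covered by finitely many small subdomains of $Y$. By Lemma \ref{lem:onestep}, its preimage in $Y'$ is bounded.

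Let $z\in Y'$ and $w=f(z)$ with $|w|>eR_0$. Join $w$ to $\partial\D_{eR_0}$ by a path in $Y\setminus\D_{eR_0}$. Along a hair of $\Gamma$ we have $\arg\xi=O(\log|\xi|)$, because the tracts of a function of finite order have bounded slope \cite[Theorem 5.6]{RRRS11}. Our path avoids $\Gamma$, so the net change of the argument along it is $O(\log|w|)$. Now \eqref{eq:EL} gives $|z|\leq C(\log|w|)^C$. Thus there is $R_1>R_0$ such that
\[
|G(z)|\geq 2|z|\quad\text{whenever }|z|\geq R_1.
\]
In particular, $\Lambda\subset\D_{R_1}$.

For large $R>2R_1$, the component $V$ of $Y_N(v)\cap\D_R$ containing $v$ contains the compact set $\overline{\D}_{R_1}\cap\bigcup\overline{Y^i}$. It is simply connected and contains all critical values of $G$. So $V^i=Y^i\cap G^{-1}(V)$ is connected. It lies in $\D_{R/2}$ and meets the orbit of $v$, hence $V^i\Subset V$. It remains to shrink $V$ slightly to a Jordan domain.
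\end{proof}

Suppose now that the nest of $v$ is periodic, with least period $n$, and put $g=f^n$. Then $s=1$, the map $G$ is an iterate of $g$, and $\Lambda$ consists of the points of $\bigcap_jY_j(v)$ with bounded orbit. The proper map $g:Y_{N+n}(v)\to Y_N(v)$ has at most one critical point, with critical value $v$.

If $g$ is univalent, then $\Lambda$ is a point. Otherwise $\Lambda$ is a full continuum. In this case the external map of $g$ is expanding, because that of $G$ is. So $g$ has a unicritical polynomial-like restriction with filled Julia set $\Lambda$ and postcritical set $P\cap\Lambda$. The next lemma is in the spirit of \cite{RY22}.

\begin{lem}\label{lem:trace}
Suppose that the nest of $v$ is periodic and $\Lambda$ is not a point. If $U$ is a periodic Fatou component, then every $x\in\Lambda\cap\partial U$ is a repelling periodic point.
\end{lem}

\begin{proof}
Let $h=f^T$ be an iterate of $g$ with $h(U)=U$. By the description of the sectors in Lemma \ref{lem:choice}, the non-empty set $Q_j=U\cap Y_j(v)$ is the part of $U\setminus\Delta_U^j$ between two consecutive internal rays. The map $h:Q_{N+T}\to Q_N$ is conformal, and we let $\varphi$ be its inverse. The intervals of angles of $Q_j$ shrink to an angle fixed by $h$, which is interior to them by Lemma \ref{lem:persistent}(b). The ray $\gamma$ with this angle lands at a repelling periodic point $x_0\in\Lambda$. It cuts the annulus $A=Y_N(v)\setminus\Lambda$ into a simply connected domain. Fix $w_0\in\gamma\cap A$.

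Let $z\in U$ be close to $x$. Since $z\notin\Lambda$, its $h$-orbit stays in $Q_N$ until it reaches a fixed compact subset of $A$, at a time $t$. Here $t\to\infty$ as $z\to x$. Join $h^t(z)$ to $\gamma$ inside $Q_N$, stop at the first point of $\gamma$, and continue along $\gamma$ to $w_0$. This path does not cross $\gamma$, so it is homotopic in $A$ to a path of bounded hyperbolic length.

Lift the homotopy by the covering $h^t:Y_{N+tT}(v)\setminus\Lambda\to A$. By the Schwarz lemma, $z$ has bounded hyperbolic distance in $A$ from $\varphi^t(w_0)$. Since $\varphi^t(w_0)\to x_0\in\partial A$, we conclude that $x=x_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need three results on polynomials.
\begin{itemize}
\item[(P1)] If no component of the filled Julia set containing a critical point is periodic, then the filled Julia set is totally disconnected \cite{KvS09, QY09}. By straightening \cite[\S7]{LM93}, the same holds for maps as in Lemma \ref{lem:box}(b).
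\item[(P2)] Suppose that $z^d+c$ has connected Julia set, has only repelling cycles and is at most finitely renormalizable. Then the puzzle pieces defined by the rays at finitely many suitable cycles shrink to points (Yoccoz \cite{Mil00} for $d=2$; \cite{KL09, KvS09}). So the iterated preimages of these cycles meet every non-degenerate continuum in the Julia set.
\item[(P3)] A quadratic polynomial with an irrationally indifferent fixed point is injective on a compact invariant set containing the critical point (the Mother Hedgehog Theorem of Dudko and Lyubich \cite{DL}). This is used only when $f$ has a Cremer cycle.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $P$ is unbounded, we apply Theorem \ref{thm:unbounded}. If $P$ is compact and avoids the closures of the periodic Fatou components, we apply Lemma \ref{lem:shrinking}(b) and Proposition \ref{prop:criterion}. So we assume that $P$ is compact and meets the boundary of a periodic component. By Lemma \ref{lem:shrinking}(a) and Proposition \ref{prop:criterion}, it suffices to show that there is no $\eps$-stable continuum for small $\eps$.

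By Lemma \ref{lem:reluctant}, we may assume that $c_n(v)\to\infty$. By Lemma \ref{lem:box}(a), we need only consider continua in $\Lambda$. Each critical point of $G$ is mapped to $v$ by an iterate of $f$. So if the nest of $v$ is not periodic, then no critical component of $\Lambda$ is periodic, and $\Lambda$ is totally disconnected by (P1).

It remains to consider a periodic nest for which $\Lambda$ is not a point. Then $g$ is hybrid equivalent to a polynomial $q(z)=z^d+c$ \cite{DH85}. Since $P\subset\bigcup_if^i(\Lambda)$ is forward invariant, $P\cap\Lambda$ meets the boundary of some periodic component. By Lemma \ref{lem:trace}, the postcritical set of $q$ contains a repelling periodic point $x$.

It follows that $q$ is at most finitely renormalizable. Indeed, for each renormalization, all the small Julia sets in its cycle meet the orbit of $x$. Those through a common point are separated by the rays landing there, so their number is bounded.

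Since $\Lambda\subset J(f)$, every non-repelling cycle of $q$ is a Cremer cycle. Suppose that there is one. Then $d=2$ by condition (b), and after renormalizing we may assume that it is a fixed point. The critical orbit is infinite and accumulates on a repelling cycle. So it also accumulates on a preimage of that cycle which lies outside the cycle. This contradicts (P3).

Hence (P2) applies. The iterated preimages of finitely many repelling cycles of $f$ are $\delta'$-conical for a common $\delta'>0$, and they meet every non-degenerate continuum in $\Lambda$. So no such continuum is $\eps$-stable if $\eps\leq\delta'/10$.
\end{proof}

\section{Functions with two critical values}\label{sec:app}

In this section, we deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:two}]
If a Fatou component contains both critical values, then its preimage is connected, and is therefore an unbounded Fatou component. So $J(f)$ is not locally connected \cite{BD00}. If both critical values lie in $J(f)$, then $J(f)=\C$ by condition (b). In all other cases Theorem \ref{thm:main} applies.
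\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Since $u_\lambda$ is passive, $\Bif(f_\lambda)$ is the set where the functions $\lambda\mapsto f_\lambda^n(v_\lambda)$ do not form a normal family \cite{ABF}. The set $O_R=\{\lambda:\sup_n|f^n_\lambda(v_\lambda)|>R\}$ is open.

Near $\lambda_0\in\Bif(f_\lambda)\setminus O_R$, follow two repelling periodic points of modulus greater than $R$. By Montel's theorem, the orbit of $v_\lambda$ hits one of them at parameters arbitrarily close to $\lambda_0$. This relation does not persist, since $\lambda_0\notin O_R$, so these parameters lie in $\Bif(f_\lambda)$. Thus $O_R$ is dense in $\Bif(f_\lambda)$. By Baire's theorem, the orbit of $v_\lambda$ is unbounded on a dense $G_\delta$ subset. There Theorem \ref{thm:unbounded} applies, and $f_\lambda$ has only one periodic Fatou component. This proves (a).

Under the assumptions of (b), the active value $v_\lambda$ is not in an attracting basin. So it lies in $J(f_\lambda)$, and Theorem \ref{thm:main} applies.
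\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sine}]
If $d$ is even, then the critical values are $\lambda$ and the superattracting fixed point $0$, and the critical points over $\lambda$ are simple. Since $\lambda\in J(f_\lambda)$, there is no other attracting or parabolic cycle. So Theorem \ref{thm:main} applies.

If $d$ is odd, the same argument applies to $h(w)=\lambda^2\sin^{2d}\sqrt w$, whose critical values are $0$ and $\lambda^2$ (compare \cite{SY26}). We have $h(z^2)=f_\lambda(z)^2$, so $J(f_\lambda)$ is the preimage of $J(h)$ under $z\mapsto z^2$. This map is branched in $\C$ only over $0\in F(h)$, and the conclusions pass to $f_\lambda$.
\end{proof}

\end{document}
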